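\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MS}{\mathsf{Stab}}
\newcommand{\MV}{\mathsf V}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}

\title[Mirror symmetry of vertex functions]{Mirror symmetry of vertex functions for bow varieties: a direct proof}
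\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botta and Dinkins proved that the elliptic stable envelope carries the vertex functions of a finite type $A$ bow variety to those of its 3d mirror dual. We give a short proof of their theorem. Up to one explicit product, each side is a single value of the self-dual eigenfunction of the Macdonald operator. Its two arguments are read from the columns and the rows of the table that labels the fixed point.

The proof does not use mirror symmetry of stable envelopes, the NS5 correspondence, or the pole subtraction theorem, and it does not assume the case of complete flag varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation from 3d mirror symmetry}

Three dimensional gauge theories produce pairs of symplectic varieties $X$ and $X^!$ whose torus fixed points are in bijection. When both are GIT quotients, each has a $K$-theoretic count of quasimaps, called its \emph{vertex function} \cite{O1}. Aganagic and Okounkov \cite{AO} predicted that the two counts agree once K\"ahler and equivariant parameters are exchanged and one count is multiplied by the elliptic stable envelope. Botta and Dinkins \cite{BD} established this for all bow varieties of finite type $A$. Our purpose is to give a simpler proof.

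\subsection{Bow varieties}

A bow variety \cite{Che,NT,RS} is attached to a diagram of $m$ NS5 branes and $n$ D5 branes, and the mirror diagram exchanges the two kinds of brane. By Hanany--Witten transitions, every bow variety $X$ has a \emph{separated} diagram, in which the NS5 branes come first. The diagram of $X^!$ is then \emph{co-separated}.

Let $r_1,\dots,r_m$ and $c_1,\dots,c_n$ be the \emph{weights} of the separated diagram, that is, the jumps in dimension across its NS5 and D5 branes. The fixed points $f\in X$ and $f^!\in X^!$ are both labelled by $m\times n$ tables of $0$'s and $1$'s with row sums $r_i$ and column sums $c_j$. As in \cite{BD}, we assume that such a table exists. Weights equal to zero are allowed.

\subsection{Main theorem}

Let $a_1,\dots,a_n,\hbar$ be the equivariant parameters of $X$, let $u_j=a_j/a_{j+1}$, and let $Q_1,\dots,Q_{m-1}$ be its K\"ahler parameters. Those of $X^!$ carry the mark $!$. The standard chamber makes $a_j/a_{j'}$ repelling for $j<j'$, and splits $T_fX=N_f^-+N_f^+$ into repelling and attracting parts. Put
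\[
\Phi(w)=\prod_{k\ge0}(1-q^kw),\qquad \Phi_f^\pm=\Phi\big((q-\hbar^{-1})N_f^\pm\big),
\]
where $\Phi$ turns sums of weights into products, and likewise for $X^!$. We write $\MS$ and $\MV$ for the stable envelope matrix and the vertex function in the normalization of \cite{BD}, which is recalled in \S\ref{sec:stab} and \S\ref{sec:vertex}.

\begin{theorem}[\cite{BD}; Theorem \ref{thm:main} below]\label{thm:intro}
For every fixed point $f$ of $X$,
\begin{equation}\label{eq:main}
\kappa\Big(\Phi^+_{f^!}\,\MV^{X^!}_{f^!}(Q^!)\Big)=\sum_g\MS^X_{gf}\,\Phi^-_g\,\MV^X_g(Q^{-1}),
\end{equation}
where $g$ runs over the fixed points of $X$ and $\kappa$ is the substitution
\[
q^!\mapsto q,\qquad \hbar^!\mapsto (q\hbar)^{-1},\qquad Q^!_j\mapsto q^{c_j}u_j,\qquad u^!_i\mapsto q^{r_i}Q_i .
\]
\end{theorem}

Both series converge when $u$ and $Q^{-1}$ are small, and \eqref{eq:main} is an identity of meromorphic functions.

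\begin{remark}
Hanany--Witten transitions identify the quotient stacks, hence the quasimaps, and they identify the stable envelopes \cite{NT,BR}. They only rescale the variables. For an arbitrary diagram we therefore read the weights, variables and polarizations in \eqref{eq:main} on its separated representative, which is also the case to which \cite[\S8]{BD} reduces. This reading is needed. For instance, $T^*\mathbb P^1$ has a non-separated diagram with NS5 weights $(1,0)$, and using those weights in \eqref{eq:MV} would leave an unmatched $\hbar^{1/2}$ at $u=0$.
\end{remark}

\subsection{Strategy of the proof}

Put $t=\hbar^{-1}$ and $\tau=q\hbar$, so that mirror symmetry exchanges $t$ and $\tau$. Choose $\zeta_1,\dots,\zeta_m$ with $\zeta_i/\zeta_{i+1}=q^{-r_i}Q_i^{-1}$. Number the $1$'s of the table $f$ column by column, each column from the top. If the $p$th one has position $(i,j)$, set
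\[
x^\circ_p=a_j\,t^{\#\{\text{$1$'s above it}\}},\qquad s_p=\zeta_i\,\tau^{\#\{\text{$1$'s to its left}\}} .
\]
We show that both sides of \eqref{eq:main} are the same explicit multiple of $\Psi(x^\circ,s)$, where $\Psi$ is the \emph{Macdonald function}.

This comes from two formulas for the cotangent bundle of a partial flag variety, with equivariant parameters $x$. First, the vertex function at the minimal fixed point is a multiple of $\Psi$ (Theorem \ref{thm:Psi}). Second, for every fixed point, the right side of \eqref{eq:main} is a multiple of $\Psi$ (Proposition \ref{prop:connection}). Both hold because a power series solution of the Macdonald equation is determined by its constant term.

At $x=x^\circ$, the terms of the second formula that do not come from tables vanish, and what remains is the right side of \eqref{eq:main} for $X$. The first formula, with $t$ and $\tau$ exchanged, specializes to the left side. The symmetry of $\Psi$ in its two arguments ends the proof.

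\subsection{Connection with earlier work}

The proof in \cite{BD} lowers the weights of the branes one at a time. Each step combines two comparison theorems for vertex functions with the NS5 correspondence for stable envelopes of Botta and Rim\'anyi \cite{BR}. The D5 step also needs the main theorem of \cite{BR}, mirror symmetry of stable envelopes. The base case is Dinkins's theorem for complete flags \cite{D1}, which rests on the pole subtraction theorem of \cite{AO}. Here the stable envelope of $X^!$ never appears, and the cancellation of poles is deduced from the difference equation itself.

Apart from the construction of bow varieties, we use the existence of elliptic stable envelopes, virtual localization, the $q$-binomial theorem, and two textbook facts about Macdonald polynomials. Everything else is proved below.

Several intermediate statements are known. Proposition \ref{prop:stab} is a form of the D5 fusion of \cite{BR}. Proposition \ref{prop:vertex} is a form of the D5 theorem of \cite{BD}, proved here term by term in the spirit of \cite{D2}. Proposition \ref{prop:mac} is due to Koroteev and Zeitlin \cite{KZ}. Proposition \ref{prop:dual} and Theorem \ref{thm:Psi}(a,b) are due to Noumi and Shiraishi \cite{NS}; see also \cite{vMS}. Theorem \ref{thm:Psi}(c) corresponds to the NS5 theorem of \cite{BD} for flag varieties, and uses the same uniqueness principle. The resonance conditions of Lemma \ref{lem:resonance} are familiar from Baker--Akhiezer functions \cite{ES,Cha}. For complete flags, Proposition \ref{prop:connection} is the theorem of \cite{D1} (compare \cite{St}), and we follow \cite{AO,D1} in identifying its left side through its asymptotics.

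\subsection{Outline of the paper}

In \S\ref{sec:bow} we describe $X$ and $X^!$ in terms of flag varieties. In \S\ref{sec:stab} and \S\ref{sec:vertex} we do the same for their stable envelopes and vertex functions. In \S\ref{sec:mac} we construct $\Psi$, and in \S\ref{sec:mirror} we prove Theorem \ref{thm:intro}. Appendix \ref{app} writes out the case of $T^*\mathbb P^1$.

\subsection{Conventions and notation}

We take $q$ and $\hbar$ to be algebraically independent complex numbers with $0<|q|<1$; other values follow by continuity. The functions
\[
\phi_t(w)=\frac{\Phi(qw)}{\Phi(tw)},\qquad \phi_\tau(w)=\frac{\Phi(qw)}{\Phi(\tau w)},\qquad \theta(w)=\Phi(qw)\Phi(w^{-1})
\]
are extended multiplicatively to virtual characters. Thus $\Phi_f^-=\phi_t(N_f^-)$ and $\kappa\Phi^+_{f^!}=\phi_\tau(\kappa N^+_{f^!})$. We put
\[
d_i=r_1+\dots+r_i,\qquad \ell=d_m,\qquad \beta_i=\tau^{-d_{i-1}}\zeta_i,\qquad z_i=\frac{\beta_i}{\beta_{i+1}}=\hbar^{r_i}Q_i^{-1}.
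\]
For $x=(x_1,\dots,x_\ell)$, we write
\[
v_p=\frac{x_p}{x_{p+1}},\qquad \bar x=(x_\ell^{-1},\dots,x_1^{-1}),\qquad R(x)=\sum_{p<p'}\frac{x_p}{x_{p'}}=R(\bar x).
\]
The operator $T_p$ replaces $x_p$ by $qx_p$. Finally, $\cH$ is the union of the divisors $x_p/x_{p'}\in q^{\Z}$ with $p\ne p'$.

\section{Bow varieties}\label{sec:bow}

\subsection{The bow variety}

We follow the conventions of \cite{RS,BD}. From left to right, a separated diagram carries vector spaces
\[
0=W_0,\ W_1,\ \dots,\ W_m=U_1,\ U_2,\ \dots,\ U_{n+1}=0,
\]
with $\dim W_i=d_i$ and $\dim U_j=c_j+\dots+c_n$. The data are maps
\begin{gather*}
C_i\in\hbar\Hom(W_i,W_{i-1}),\qquad D_i\in\Hom(W_{i-1},W_i),\qquad A_j\in\Hom(U_{j+1},U_j),\\
B_j\in\hbar\End(U_j),\qquad \mathsf a_j\in\Hom(\C_{a_j},U_j),\qquad \mathsf b_j\in\hbar\Hom(U_{j+1},\C_{a_j}),
\end{gather*}
subject to the equations
\[
C_{i+1}D_{i+1}=D_iC_i\ \ (i<m),\qquad -D_mC_m=B_1,\qquad B_jA_j-A_jB_{j+1}+\mathsf a_j\mathsf b_j=0
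\]
and to two open conditions:
\begin{itemize}
\item[(S1)] no nonzero $B_{j+1}$-invariant subspace is killed by $A_j$ and $\mathsf b_j$;
\item[(S2)] no proper $B_j$-invariant subspace contains the images of $A_j$ and $\mathsf a_j$.
\end{itemize}
Changes of basis act on the data with quotient stack $\mathfrak X$. The variety $X\subset\mathfrak X$ is the stable locus, on which all $C_i$ are surjective, and the equations are transversal there \cite{NT,BR}. The torus $\mathsf T=\mathsf A\times\C^\times_\hbar$ acts as the notation indicates, where $\mathsf A$ has coordinates $a_j$. The polarization class $\alpha$ is defined by letting $\hbar\alpha^\vee$ be the class of the maps $D,A,\mathsf a$ minus that of the gauge Lie algebra.

For a co-separated diagram we number branes and spaces from the right. All arrows are then reversed: $D_i\colon W_i\to W_{i-1}$, $C_i\colon W_{i-1}\to W_i$, $A_j\colon U_j\to U_{j+1}$, $\mathsf a_j\colon\C\to U_{j+1}$ and $\mathsf b_j\colon U_j\to\C$. Each letter keeps its power of $\hbar$, and stability asks that the $D_i$ be surjective.

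\subsection{Relation with flag varieties}

Fix $W=W_m$, and keep only the maps $C_i,D_i$ and the equations at $W_1,\dots,W_{m-1}$. This defines a stack $\wt{\mathfrak X}$. Its stable locus $\wt X$ is the cotangent bundle of the variety of flags of quotients
\[
W=\cV_m\twoheadrightarrow\cV_{m-1}\twoheadrightarrow\dots\twoheadrightarrow\cV_1 .
\]
Here $\cV_i$ is the bundle $W_i$, twisted by the power of $\hbar$ that makes these maps equivariant. The Springer map $\wt X\to\hbar\End(W)$, given by $-D_mC_m$ in the separated case, is proper. We have
\[
T\wt X=P+\hbar P^\vee,\qquad P=\sum_{i<m}\cV_i\,(\cV_{i+1}-\cV_i)^\vee .
\]
The variety $\wt X$ is itself the bow variety with weights $r$ and $(1,\dots,1)$, and we call its equivariant parameters $x_1,\dots,x_\ell$. The following normal form goes back to \cite{Tak,NT}.

\begin{lemma}\label{lem:slice}
Let $X$ be separated, and put $W^{(j)}=a_j(1+t+\dots+t^{c_j-1})$. Then
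\[
\mathfrak X=\wt{\mathfrak X}\times_{\hbar\End(W)}\cS,\qquad
\cS=\sum_j\big(\hbar^{c_j}a_j^{-1}U_j+\hbar a_jU_{j+1}^\vee\big),\qquad U_j=\sum_{j'\ge j}W^{(j')} ,
\]
for an equivariant polynomial map from the vector space $\cS$ to $\hbar\End(W)$. This map sends $0$ to the Jordan matrix $B^\circ$ with blocks $W^{(j)}$. The same holds for a co-separated diagram numbered from the right, with $a_j$ replaced by $\hbar^{c_j}a_j$.
\end{lemma}

\begin{proof}
Suppose $\ker A_j\neq0$. By (S1), $\mathsf b_j$ is nonzero on this kernel, so $\mathsf a_j\in\im A_j$. Then (S2) makes $A_j$ surjective, which contradicts $c_j\ge0$. Hence $A_j$ is injective.

The spaces $F_k=\im A_j+\langle\mathsf a_j,\dots,B_j^{k-1}\mathsf a_j\rangle$ satisfy $B_jF_k\subset F_{k+1}$. By (S2) they increase strictly until they fill $U_j$. So the vectors $B_j^k\mathsf a_j$ with $0\le k<c_j$, of weights $t^ka_j$, extend a basis of $U_{j+1}$ to one of $U_j$. This uses up the changes of basis in all the $U_j$. The remaining data are $B_j^{c_j}\mathsf a_j$ and $\mathsf b_j$. They are unconstrained, they determine $B_j$, and they are the coordinates on $\cS$.

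In the co-separated case, apply this to the transposed maps. The basis vectors have weights $\hbar a_j,\dots,\hbar^{c_j}a_j$, and the free data are $\mathsf b_jB_j^{c_j}$ and $\mathsf a_j$. Their character is the stated one, since the part pairing the $j$th block with itself is $\hbar+\dots+\hbar^{c_j}$ in both cases.
\end{proof}

In particular,
\begin{equation}\label{eq:tangent}
TX=P+\hbar P^\vee+\cS-\hbar WW^\vee ,
\end{equation}
and $\mathsf T$ acts on $\wt X$ through the specialization
\[
x=x^\circ=(a_1,ta_1,\dots,t^{c_1-1}a_1;\ \dots;\ a_n,ta_n,\dots,t^{c_n-1}a_n).
\]
This divides $\{1,\dots,\ell\}$ into $n$ \emph{blocks}. We write $j(p)$ for the block containing $p$.

\subsection{Fixed points and their mirror symmetry}\label{sub:fixed}

A \emph{word} is a map $\sigma\colon\{1,\dots,\ell\}\to\{1,\dots,m\}$ that takes each value $i$ exactly $r_i$ times. Words label the fixed points of $\wt X$, by the rule $\cV_i|_\sigma=\sum_{\sigma(p)\le i}x_p$. The restriction of $P$ and the repelling tangent space are
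\begin{equation}\label{eq:flagweights}
P_\sigma=\sum_{\sigma(p)<\sigma(p')}\frac{x_p}{x_{p'}},\qquad
\wt N^-_\sigma=\sum_{\substack{p<p'\\ \sigma(p)<\sigma(p')}}\frac{x_p}{x_{p'}}+\sum_{\substack{p<p'\\ \sigma(p)>\sigma(p')}}\hbar\frac{x_p}{x_{p'}} .
\end{equation}
With $k_i(p)=\#\{p'<p:\sigma(p')=i\}$, define
\[
s^\sigma_p=\zeta_{\sigma(p)}\tau^{k_{\sigma(p)}(p)},\qquad
L_\sigma=\sum_p\sum_{i>\sigma(p)}\frac{s_p^\sigma}{\zeta_i\,\tau^{k_i(p)}} .
\]

The space $\cS$ has no trivial weight, and the weights of $W$ are distinct. So a $\mathsf T$-fixed point of $X$ is a coordinate flag compatible with $B^\circ$. In other words, it is a word $f$ that \emph{increases strictly on every block}. Its table has $1$'s at the positions $(f(p),j(p))$, and we use the same letter for the point, the word and the table. These are also the $\mathsf A$-fixed points \cite{RS}.

Now apply Lemma \ref{lem:slice} to $X^!$. Under $\kappa$ we have $\hbar^!=\tau^{-1}$, and we may take $a_i^!=\tau/\zeta_i$. Put $s=s^f$. The block belonging to row $i$ has weights $\tau^{1-r_i}/\zeta_i,\dots,1/\zeta_i$, which are the $1/s_p$ with $f(p)=i$. At $f^!$ they are matched in this order with the $1$'s of row $i$, read from the right. Thus $1/s_p$ receives the letter $n+1-j(p)$. If the weights of $W$ are listed in the order $\bar s$, then $f^!$ is given by the \emph{weakly increasing} word
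\[
\omega(p)=n+1-j(\ell+1-p),\qquad\text{and}\qquad P_\omega(\bar s)=\sum_{j(p)<j(p')}\frac{s_p}{s_{p'}} .
\]

\begin{lemma}\label{lem:tangent}
Let $L^!=\sum_p\sum_{j<j(p)}t^{c_j-1}a_j/x^\circ_p$. Then
\[
N_f^-=\wt N_f^-(x^\circ)-R(x^\circ)+L^!,\qquad \kappa N^+_{f^!}=P_\omega(\bar s)-R(s)+L_f .
\]
\end{lemma}

\begin{proof}
Let $R_0$ be the part of $R(x^\circ)$ that comes from pairs in the same block. The $\mathsf A$-repelling part of $P+\hbar P^\vee$ at $f$ is $\wt N_f^-(x^\circ)-R_0$. That of $\cS-\hbar WW^\vee$ is
\[
\sum_{j<j'}\hbar\big(a_j-W^{(j)}\big)W^{(j')\vee}=\sum_{j<j'}\big(t^{c_j-1}a_j-W^{(j)}\big)W^{(j')\vee}=L^!-R(x^\circ)+R_0 .
\]
By \eqref{eq:tangent}, this gives the first formula.

The attracting weights of $X^!$ pair some $s_p$ with the block of a row $i>f(p)$. Fix $p$ and $i$, put $k=k_i(p)$, and let $\epsilon$ be the entry of the table at $(i,j(p))$. The four terms of \eqref{eq:tangent} contribute, in order,
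\[
\frac{s_p}{\zeta_i}\Big(\sum_{h=k+\epsilon}^{r_i-1}\tau^{-h}+\sum_{h=1}^{k}\tau^{-h}+\tau^{-r_i}-\sum_{h=1}^{r_i}\tau^{-h}\Big)=(1-\epsilon)\frac{s_p}{\zeta_i\tau^k}.
\]
The total is $L_f$ with the terms having $\epsilon=1$ removed. Those terms are the $s_p/s_{p'}$ with $p<p'$ in the same block, and they add up to $R(s)-P_\omega(\bar s)$.
\end{proof}

\section{Elliptic stable envelopes}\label{sec:stab}

\subsection{Definition}

Let $X$ be separated. Up to a class pulled back from a point, $\alpha=P+(1-\hbar)\sum_{i<m}\cV_i\cV_i^\vee$. Write $\Theta$ for the Thom sheaf in equivariant elliptic cohomology over $\C^\times/q^{\Z}$. Up to a factor pulled back from a point, the line bundle used in \cite{BR,BD} is
\[
\cL=\Theta(\alpha)\otimes\bigotimes_{i<m}\Theta\big((\cV_i-d_i)(z_i^{-1}-1)\big).
\]
The attracting sets $\Attr(g)$ of the fixed points are affine spaces. Their closure relations generate a partial order, and their union $\Attr(X)$ is closed.

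\begin{theorem}[{\cite{AO}, \cite[Theorem 1]{O2}, \cite[Theorem 5.10]{BR}}]
For generic $z$ there is a unique section $\Stab(f)$ of $\cL\otimes(\cL|_f)^{-1}\otimes\Theta(N_f^-)$, regular in $a$, that is supported on $\bigcup_{g\le f}\Attr(g)$ and equals the class of $\Attr(f)$ away from the lower attracting sets.
\end{theorem}

We view sections as functions by representing the canonical section of $\Theta(w)$ by $\theta(w)$, and we put
\[
\MS^X_{gf}=\frac{\Stab(f)|_g}{\theta(N_g^-)} .
\]
This is the matrix of \cite{BD}. There the odd function $\vartheta(w)=w^{1/2}\theta(w)$ is used, and the ratio is multiplied by $\det(\alpha|_f-N_f^--\alpha|_g+N_g^-)^{1/2}$, which is exactly the factor that converts $\vartheta$ into $\theta$. For $\wt X$ we denote the same matrix by $S_{\rho\sigma}(x)$.

\subsection{Stable envelopes of flag varieties}

\begin{lemma}\label{lem:stab}
The holomorphic functions $\Stab(\sigma)|_\rho$ of $x\in(\C^\times)^\ell$ have the following properties.
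\begin{enumerate}
\item[(a)] If $\rho'=\rho\circ(p\,p')$, then $\Stab(\sigma)|_\rho=\Stab(\sigma)|_{\rho'}$ when $x_p=x_{p'}$.
\item[(b)] If $p<p'$ and $\rho(p)>\rho(p')$, then $\theta(\hbar x_p/x_{p'})$ divides $\Stab(\sigma)|_\rho$.
\item[(c)] The shift $T_p$ multiplies $\Stab(\sigma)|_\rho/\theta(P_\rho)$ by $\beta_{\rho(p)}/(\tau^{1-p}s^\sigma_p)$, and it multiplies $S_{\rho\sigma}$ by $s^\rho_p/s^\sigma_p$.
\item[(d)] Let $\rho\ne\sigma$ and $S_{\rho\sigma}\ne0$. Each product $\prod_{p'\le p}s^\rho_{p'}/s^\sigma_{p'}$ is either $1$, or a power of $\tau$ times a nonconstant monomial in $z$ with nonnegative exponents. They are not all $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two points lie on a projective line fixed by the subtorus $x_p=x_{p'}$.

(b) The cotangent line of weight $\hbar x_p/x_{p'}$ at $\rho$ is repelling, so it meets the support only at $\rho$.

(c) We have $\theta(qw)=-(qw)^{-1}\theta(w)$. It follows that $\theta((1-\hbar)\cV_i\cV_i^\vee)$ is $q$-periodic, and that the $i$th remaining factor of $\cL$ gives $z_i$ when a Chern root of $\cV_i$ is shifted. So, up to a factor independent of $\rho$, the multiplier of $\cL|_\rho\otimes\Theta(-P_\rho)$ under $T_p$ is $\beta_{\rho(p)}$. Next, $w\mapsto qw$ multiplies $\theta(w)/\theta(\hbar/w)$ by $\tau^{-1}$. By \eqref{eq:flagweights}, the multiplier of $\theta(P_\rho-\wt N^-_\rho)$ is
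\[
\tau^{\#\{p'>p\,:\,\rho(p')<\rho(p)\}-\#\{p'<p\,:\,\rho(p')>\rho(p)\}}=\tau^{1-p}s_p^\rho/\beta_{\rho(p)} .
\]
Both claims follow.

(d) The rank of the map from the span of the last $\ell-p$ basis vectors to $\cV_i$ is constant on each attracting set, and it can only drop on the closure. So $\rho\le\sigma$ implies
\[
\#\{p'\le p:\rho(p')\le i\}-\#\{p'\le p:\sigma(p')\le i\}\ge0 .
\]
This difference is the exponent of $z_i$. If it is zero for all $i$, the first $p$ letters of the two words agree up to order, and the product is $1$. If this happens for all $p$, then $\rho=\sigma$.
\end{proof}

By (c), $S_{\rho\sigma}$ is invariant under $x\mapsto qx$. It is holomorphic in the overall scale of $x$, so it depends only on $v$.

\subsection{Stable envelopes of bow varieties}

\begin{proposition}\label{prop:stab}
For fixed points $f,g$ of $X$, we have $\MS^X_{gf}=S_{gf}(x^\circ)$.
\end{proposition}

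\begin{proof}
By Lemma \ref{lem:slice}, $X$ is the zero locus of an equivariant map $\nu\colon\wt X\times\cS\to\hbar\End(W)$, which is a submersion on an invariant neighborhood of $X$. Split the target as $\mathfrak n\oplus\mathfrak p$, where $\mathfrak n$ is the $\mathsf A$-repelling part. Let $Y$ be the preimage of $\mathfrak n$ in that neighborhood. Then $Y$ is smooth, and $X\subset Y$ has normal bundle $\mathfrak n$.

Let $\cS^-$ be the repelling part of $\cS$, and consider the $\mathsf T$-equivariant class
\[
\gamma=\Stab^{\wt X}(f)\,\theta(\cS^-)/\theta(R_0)
\]
on $\wt X\times\cS$. Here $R_0$ is as in the proof of Lemma \ref{lem:tangent}, so $\theta(R_0)$ is a nonzero constant. Every point in the support of $\gamma$ has a limit for the standard chamber of $\mathsf A$. Indeed, the Springer map is proper and sends the support of $\Stab^{\wt X}(f)$ into $\mathfrak p$, while $\theta(\cS^-)$ is the class of the non-repelling subspace of $\cS$. Hence $\nu$ maps the support into $\mathfrak p$, and the support meets $Y$ only inside $\Attr(X)$.

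By the Thom isomorphism, $\gamma|_Y$ is the pushforward of a class $\gamma'$ on $X$ supported on $\Attr(X)$. (We only need this locally in $a$.) Rescaling the covector joins the image of $g$ in $\wt X$ to the coordinate flag $g$ through $\mathsf T$-fixed points. Since $\wt N_g^-(x^\circ)=N_g^-+\mathfrak n-\cS^-+R_0$, we get
\[
\gamma'|_g=\gamma|_g/\theta(\mathfrak n)=\theta(N_g^-)\,S_{gf}(x^\circ).
\]
The same relation shows that $\gamma'$ and $\Stab^X(f)$ are sections of the same bundle.

We finish with the uniqueness argument of \cite[\S3.5]{AO}. Suppose that some $\delta_g=S_{gf}(x^\circ)-\MS^X_{gf}$ is nonzero, and take $g$ maximal. Then $g\ne f$, since both diagonal entries are $1$. Remove the attracting sets from the support of $\gamma'-\Stab^X(f)$, starting from the top. At each stage, away from the lower sets, this class is $\delta_h$ times the class of the current set $\Attr(h)$. Hence $\delta_g$ is holomorphic in $a$. By Lemma \ref{lem:stab}(c), the shift $a_j\mapsto qa_j$ multiplies it by $\prod_{j(p)=j}s^g_p/s^f_p$. If the tables differ in column $j$, this is a nonconstant monomial in $\zeta$, so for generic $z$ it does not lie in $q^{\Z}$. All Laurent coefficients of $\delta_g$ then vanish, a contradiction.
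\end{proof}

\section{Quasimaps and vertex functions}\label{sec:vertex}

\subsection{Definition and normalization}

Consider stable quasimaps from $\mathbb P^1$ to $X$ that are nonsingular at $\infty$. The vertex function is $V^X=\sum_dQ^d\,\mathrm{ev}_{\infty*}\widehat{\mathcal O}^{\,d}_{\mathrm{vir}}$, normalized to start with $1$ \cite{O1,BD}. The variable $Q_i$ records the degree of the bundle between the $i$th and $(i+1)$st NS5 branes from the left. The symmetrized virtual structure sheaf depends on a polarization, which is taken to be $\hbar\alpha^\vee$ for $X$ and $\alpha^!$ for $X^!$. The normalized functions are
\begin{equation}\label{eq:MV}
\MV^X=V^X\big|_{Q_i\mapsto(-\hbar^{1/2})^{r_i-r_{i+1}}Q_i},\qquad
\MV^{X^!}=V^{X^!}\big|_{Q^!_j\mapsto(-(\hbar^!)^{1/2})^{c_j-c_{j+1}}Q^!_j}.
\end{equation}

\subsection{The series attached to a word}

Given a word $\sigma$, let $\pi$ run over the arrays of integers
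\[
\pi_{\sigma(p),p}\ge\pi_{\sigma(p)+1,p}\ge\dots\ge\pi_{mp}=0\qquad(1\le p\le \ell).
\]
Put $x_{ip}=q^{\pi_{ip}}x_p$ and $e_{ip}=\pi_{ip}-\pi_{i+1,p}$. Let $P_\pi$ be the value of $P$ at $\cV_i=\sum_{\sigma(p)\le i}x_{ip}$, and define
\[
V_\sigma=V_\sigma(x,\zeta\,|\,t)=\sum_\pi z^\pi\,\phi_t(P_\pi-P_\sigma),\qquad z^\pi=\prod_{i,p}z_i^{\pi_{ip}}=\prod_{i,p}(z_{\sigma(p)}\cdots z_i)^{e_{ip}} .
\]
This is unchanged when the letters of $\sigma$ and the variables $x_p$ are permuted together. For $e\in\Z$, write
\begin{equation}\label{eq:bracket}
[w]_e=\frac{\phi_t(q^ew)}{\phi_t(w)}=\frac{(tw;q)_e}{(qw;q)_e},\qquad\text{so that}\qquad [w]_e=\tau^{-e}\,[1/(tw)]_{-e}.
\end{equation}

If $\sigma(p)\le\sigma(p')$, the terms of $P_\pi-P_\sigma$ that come from $x_{p'}/x_p$ are the differences $x_{ip'}/x_{i+1,p}-x_{ip'}/x_{ip}$. If $\sigma(p)<\sigma(p')$, those that come from $x_p/x_{p'}$ are the differences $x_{ip}/x_{i+1,p'}-x_{i+1,p}/x_{i+1,p'}$. Therefore (compare \cite{NS,BD})
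\begin{equation}\label{eq:term}
\phi_t(P_\pi-P_\sigma)=\prod_p\prod_{i=\sigma(p)}^{m-1}\Bigg(\prod_{\sigma(p)\le\sigma(p')\le i}\Big[\frac{x_{ip'}}{x_{ip}}\Big]_{e_{ip}}\ \prod_{\sigma(p)<\sigma(p')\le i+1}\Big[\frac{x_{i+1,p}}{x_{i+1,p'}}\Big]_{e_{ip}}\Bigg),
\end{equation}
where the inner products are over $p'$.

\begin{lemma}\label{lem:series}
\leavevmode
\begin{enumerate}
\item[(a)] There is $\varepsilon>0$ with the following property. For every compact $K\subset(\C^\times)^\ell\setminus\cH$, the series $V_\sigma$ has a convergent numerical majorant on the set $|z_i|\le\varepsilon$, $x\in q^{\Z^\ell}K$.
\item[(b)] Each term is a rational function of $v$, regular on $\C^{\ell-1}\setminus\cH$, and $V_\sigma|_{v=0}=\phi_\tau(L_\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ratio $(1-tq^kw)/(1-q^{k+1}w)$ tends geometrically to $1$ as $k\to+\infty$, and to $\tau^{-1}$ as $k\to-\infty$. Hence every bracket in \eqref{eq:term} is at most $C_K\max(1,|\tau|^{-1})^{e_{ip}}$ in absolute value. The number of brackets does not depend on $\pi$.

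(b) Regularity is visible in \eqref{eq:term}. At $v=0$, a bracket with $p'\ne p$ equals $1$ or $\tau^{-e_{ip}}$, according as its argument tends to $0$ or to $\infty$. For given $p$ and $i$, the second case occurs
\[
r_{\sigma(p)}+\dots+r_i-k_{\sigma(p)}(p)-1+k_{i+1}(p)
\]
times. The series therefore factors into sums over the separate $e_{ip}\ge0$. With $w=s^\sigma_p/(\zeta_{i+1}\tau^{k_{i+1}(p)})$, the $q$-binomial theorem evaluates each of them as $\sum_e[1]_e(\tau w)^e=\phi_\tau(w)$.
\end{proof}

\subsection{Localization formula}

\begin{proposition}\label{prop:vertex}
Let $\zeta^!_{n+1-j}=t^{1-c_j}/a_j$. Then
\[
\MV^X_f(Q^{-1})=V_f(x^\circ,\zeta\,|\,t),\qquad \kappa\,\MV^{X^!}_{f^!}(Q^!)=V_\omega(\overline{s^f},\zeta^!\,|\,\tau).
\]
\end{proposition}

\begin{proof}
A torus fixed quasimap through $f$ is constant away from $0$. Since the weights $x_p^\circ$ are distinct, each $\cV_i$ splits into line bundles $x^\circ_p\otimes\mathcal O(\pi_{ip})$, with $\pi_{mp}=0$. The maps between them are determined by $f$, and they extend over $0$ exactly when no nonzero map lowers the degree. The maps $\cV_{i+1}\to\cV_i$ require $\pi_{ip}\ge\pi_{i+1,p}$. The maps $\cV_i\to\cV_{i+1}$ are induced by $B^\circ$, and they require
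\begin{equation}\label{eq:admissible}
\pi_{ip}\le\pi_{i+1,p+1}\qquad\text{whenever $j(p)=j(p+1)$ and $f(p+1)\le i+1\le m$.}
\end{equation}
So the fixed quasimaps are reduced isolated points, labelled by the arrays that satisfy \eqref{eq:admissible}.

These are exactly the arrays for which \eqref{eq:term} is nonzero at $x^\circ$. Indeed, no denominator vanishes there. The only numerators that can vanish are those of $[x_{i+1,p}/x_{i+1,p+1}]_{e_{ip}}$, with $i$ and $p$ as in \eqref{eq:admissible}. Such a numerator is zero if and only if
\[
\pi_{i+1,p}\le\pi_{i+1,p+1}<\pi_{ip}.
\]
This is impossible under \eqref{eq:admissible}. If \eqref{eq:admissible} fails for some $p$, it holds for the largest offending $i$.

A summand $w\otimes\mathcal O(e)$ of $P$, together with its partner in $\hbar P^\vee$, changes the virtual tangent space by
\[
w(q+\dots+q^e)-\hbar w^{-1}(1+\dots+q^{1-e})
\]
when $e\ge0$, and similarly when $e<0$. Its symmetrized localization weight is $(-q^{1/2}\hbar^{1/2})^e[w]_e$, as in \cite{PSZ}. The trivial bundles in \eqref{eq:tangent} contribute nothing, and by the previous paragraph no trivial weight survives in the total. The polarization has degree $-\deg P$ and contributes $q^{-\deg P/2}$. Hence $\pi$ contributes
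\[
Q^\pi\,(-\hbar^{1/2})^{\deg P}\,\phi_t(P_\pi-P_f),\qquad \deg P=\sum_{i<m}(r_i+r_{i+1})\deg\cV_i .
\]
After the substitution \eqref{eq:MV}, the variable that counts $\deg\cV_i$ is $\hbar^{r_i}Q_i$. This proves the first formula.

By Lemma \ref{lem:slice}, the same computation applies to $X^!$, whose polarization $\alpha^!$ also has degree $-\deg P$. The word and the weights were found in \S\ref{sub:fixed}. The variable that counts $\deg\cV_{n-j}$ is
\[
\kappa\big((\hbar^!)^{c_j}Q_j^!\big)=t^{c_j}u_j=t^{c_{j+1}}\zeta^!_{n-j}/\zeta^!_{n+1-j},
\]
as the second formula requires.
\end{proof}

\section{Macdonald equations}\label{sec:mac}

\subsection{The equation in the equivariant parameters}

The first Macdonald operator with parameters $(q,\tau)$ is
\[
\mathsf M=\sum_pM_p(x)\,T_p,\qquad M_p(x)=\prod_{p'\ne p}\frac{\tau x_p-x_{p'}}{x_p-x_{p'}} .
\]
Fix logarithms of $q$ and of the $\beta_i$, write $x_p=q^{\xi_p}$, and put
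\[
G_\sigma(\xi)=\phi_t(P_\sigma)\,V_\sigma\prod_p\beta_{\sigma(p)}^{\xi_p}.
\]

\begin{proposition}\label{prop:mac}
For every word $\sigma$, we have $\mathsf MG_\sigma=(s_1^\sigma+\dots+s^\sigma_\ell)\,G_\sigma$. The eigenvalue does not depend on $\sigma$.
\end{proposition}

\begin{proof}
We use induction on $m$ and a kernel identity of the type studied in \cite{KNS}. Let $\sigma'$ be the restriction of $\sigma$ to $I=\{p:\sigma(p)<m\}$, and let $k=|I|$. For $\eta\in\C^I$ and $y=q^\eta$, put
\[
\cK(\xi,\eta)=\beta_m^{\sum\xi_p-\sum\eta_b}\ \phi_t\Big(\sum_{b,p}\frac{y_b}{x_p}-\sum_{b,b'}\frac{y_b}{y_{b'}}\Big).
\]
Since $\phi_t(q^e)=0$ for $e<0$, the definition of $V_\sigma$ gives
\[
G_\sigma(\xi)=\sum_{\eta\in\xi_I+\Z^I}\cK(\xi,\eta)\,G_{\sigma'}(\eta).
\]
From $\phi_t(qw)/\phi_t(w)=(1-tw)/(1-qw)$ we find
\begin{align*}
\frac{M_p(x)\,T_{x_p}\cK}{\beta_m\cK}&=\prod_{p'\ne p}\frac{\tau x_p-x_{p'}}{x_p-x_{p'}}\prod_b\frac{x_p-y_b}{x_p-y_b/\tau},\\
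\frac{T_{y_b}^{-1}\big(M_b(y)\cK\big)}{\beta_m\cK}&=\prod_{b'\ne b}\frac{\tau y_{b'}-y_b}{y_{b'}-y_b}\prod_p\frac{x_p-y_b}{x_p-y_b/\tau}.
\end{align*}
Multiplied by $\tau-1$ and by $1-\tau$ respectively, these are the residues at $x_p$ and at $y_b/\tau$ of
\[
\prod_p\frac{\tau w-x_p}{w-x_p}\prod_b\frac{w-y_b}{w-y_b/\tau}\ \frac{dw}{w}.
\]
The residues at $0$ and $\infty$ are $\tau^k$ and $-\tau^\ell$. Hence
\[
\mathsf M\cK=\sum_bT_{y_b}^{-1}\big(M_b(y)\cK\big)+\zeta_m(1+\tau+\dots+\tau^{r_m-1})\,\cK .
\]
For generic $\xi$, all terms are regular on the lattice $\xi_I+\Z^I$, and this lattice is preserved by all the shifts. Multiply by $G_{\sigma'}(\eta)$, sum over the lattice, and shift $\eta_b$ by one in the $b$th term. This is legitimate because each power of $z$ receives finitely many contributions. The first term on the right becomes the Macdonald operator applied to $G_{\sigma'}$, and the claim follows.
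\end{proof}

For $s\in(\C^\times)^\ell$, the function $F\prod_p(\tau^{1-p}s_p)^{\xi_p}$ is an eigenfunction of $\mathsf M$ with eigenvalue $\sum s_p$ if and only if
\begin{equation}\label{eq:mac}
\sum_p s_p\,\tau^{1-p}M_p(x)\,T_pF=(s_1+\dots+s_\ell)F .
\end{equation}
Each $\tau^{1-p}M_p$ is a power series in $v$ with constant term $1$. Let $F=\sum F_\mu x^\mu$ be a power series in $v$. Then \eqref{eq:mac} expresses
\begin{equation}\label{eq:recursion}
\Lambda_\mu(s)\,F_\mu,\qquad\text{where}\quad\Lambda_\mu(s)=\sum_ps_p(q^{\mu_p}-1),
\end{equation}
as a combination of the $F_{\mu'}$ for which $x^{\mu'}$ properly divides $x^\mu$, with coefficients linear in $s$. For $\mu\ne0$ and any word $\sigma$, the linear form $\Lambda_\mu(s^\sigma)$ in $\zeta$ is nonzero, because $q$ and $\tau$ are algebraically independent. So \emph{for $s=s^\sigma$ and generic $\zeta$, a power series solution of \eqref{eq:mac} is determined by its constant term.}

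\subsection{The dual equation}

Let $\id$ be the word $(1,2,\dots,\ell)$, and put
\[
H(x,s)=V_{\id}(\bar s,\bar x\,|\,\tau).
\]
This is a power series in $v$ with constant term $1$, and its coefficients are rational in $s$.

\begin{proposition}\label{prop:dual}
The series $H$ satisfies \eqref{eq:mac}. The coefficients of $\Phi(qR(s))\,H$ are entire functions of the ratios $s_p/s_{p+1}$.
\end{proposition}

\begin{proof}
We use two facts about the Macdonald polynomial $\mathcal P_\lambda(y_1,\dots,y_\ell;q,t)$, found in \cite[Ch.~VI, (4.15), (7.13$'$) and \S6, Ex.~2]{Mac}. It is an eigenfunction of the first Macdonald operator with parameters $(q,t)$, with eigenvalue $\sum q^{\lambda_p}t^{\ell-p}$. It is also the sum of
\[
\prod_i\psi_{\lambda^{(i)}/\lambda^{(i-1)}}\ y_i^{|\lambda^{(i)}|-|\lambda^{(i-1)}|}
\]
over all interlacing sequences $\emptyset=\lambda^{(0)},\dots,\lambda^{(\ell)}=\lambda$. Here, for $\mu=\lambda^{(i)}$ and $\nu=\lambda^{(i+1)}$,
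\[
\psi_{\nu/\mu}=\prod_{1\le p\le p'\le i}\big[q^{\mu_p-\mu_{p'}}t^{p'-p}\big]_{\nu_p-\mu_p}\big[q^{\nu_p-\nu_{p'+1}}t^{p'-p}\big]_{\mu_p-\nu_p}.
\]

In $V_{\id}(x,\zeta\,|\,t)$, put $x_p=q^{-\lambda_p}t^{p-\ell}$, $\zeta_p=y_p^{-1}$ and $\lambda^{(i)}_p=\lambda_p-\pi_{ip}$. The first brackets of \eqref{eq:term} become the first brackets of $\psi$. By \eqref{eq:bracket}, the second brackets become the second brackets of $\psi$, times $\tau^{-(i-p+1)e_{ip}}$. This power turns $(z_p\cdots z_i)^{e_{ip}}$ into $(y_{i+1}/y_p)^{e_{ip}}$. Moreover, the arrays $\pi$ of bounded degree correspond exactly to interlacing sequences once the gaps $\lambda_p-\lambda_{p+1}$ are large. So $V_{\id}$ agrees with $y^{-\lambda}\mathcal P_\lambda$ up to any given order, for all $\lambda$ with large enough gaps.

Now exchange $t$ and $\tau$. At $s_p=q^{\lambda_{\ell+1-p}}\tau^{p-1}$, the series $H$ agrees with $\mathcal P_\lambda(x;q,\tau)\prod_px_p^{-\lambda_{\ell+1-p}}$ up to the given order, so it satisfies \eqref{eq:mac} up to that order. These points $s$ are Zariski dense, which proves the first claim.

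By \eqref{eq:recursion}, the denominator of $H_\mu$ divides the product of the $\Lambda_{\mu'}(s)$ over the nontrivial divisors $x^{\mu'}$ of $x^\mu$. By Lemma \ref{lem:series}(b), only linear forms with two terms can actually occur. These come from $x^{\mu'}=(x_p/x_{p'})^k$ with $p<p'$ and $k\ge1$, for which $\Lambda_{\mu'}=(1-q^{-k})(q^ks_p-s_{p'})$. The poles are therefore simple, and they are zeros of $\Phi(qR(s))$.
\end{proof}

\subsection{The Macdonald function}

Define
\[
\Psi(x,s)=\Psi(x,s\,|\,t)=\phi_t(-R(x))\,H(x,s),
\]
at first as a formal power series in the ratios $x_p/x_{p+1}$ and $s_p/s_{p+1}$.

\begin{theorem}\label{thm:Psi}
\leavevmode
\begin{enumerate}
\item[(a)] $\Psi(x,s\,|\,t)=\Psi(\bar s,\bar x\,|\,\tau)$.
\item[(b)] $\Phi(qR(x)+qR(s))\,\Psi$ is an entire function of all these ratios.
\item[(c)] If $\sigma$ is weakly increasing and $z$ is small, then
\[
\phi_t(P_\sigma-R(x))\,V_\sigma=\phi_\tau(L_\sigma)\,\Psi(x,s^\sigma).
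\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $\sigma$ is weakly increasing, then $\beta_{\sigma(p)}=\tau^{1-p}s^\sigma_p$. The series $\phi_t(P_\sigma)V_\sigma$ and $\phi_\tau(L_\sigma)H(x,s^\sigma)$ both lie in $\C[[z]][[v]]$. They solve \eqref{eq:mac} by Propositions \ref{prop:mac} and \ref{prop:dual}, and they have the same constant term by Lemma \ref{lem:series}(b). Since $\C[[z]]$ is a domain, \eqref{eq:recursion} shows that they are equal. This is (c) as an identity of formal series. For $\sigma=\id$ we have $P_\sigma=R(x)$ and $L_\sigma=R(s)$, and the identity becomes (a).

Let $\gamma_{\mu\nu}$ be the coefficient of $x^\mu s^\nu$ in the series of (b), and let $|\mu|,|\nu|$ be the total degrees in the ratios. That series equals $\Phi(tR(x))\,\Phi(qR(s))\,H$. By Proposition \ref{prop:dual}, we may apply Cauchy's estimate on a generic torus $|s_p/s_{p+1}|=\varrho$ of any size. With Lemma \ref{lem:series}(a), this gives the first of the bounds
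\[
|\gamma_{\mu\nu}|\le C_\varrho\,\varepsilon^{-|\mu|}\varrho^{-|\nu|},\qquad |\gamma_{\mu\nu}|\le C_\varrho\,\varrho^{-|\mu|}\varepsilon^{-|\nu|},
\]
for some $\varepsilon$ independent of $\varrho$. The second follows from (a). Their geometric mean is $C_\varrho(\varepsilon\varrho)^{-(|\mu|+|\nu|)/2}$, which proves (b). Both sides of (c) are now meromorphic in $x$ and holomorphic in small $z$, so the formal identity is an identity of functions.
\end{proof}

\section{Mirror symmetry}\label{sec:mirror}

Throughout this section, $z$ is small and generic.

\subsection{Resonance conditions}

\begin{lemma}\label{lem:resonance}
Let $\rho'=\rho\circ(p\,p')$ and $k\in\Z$. The functions $G_\rho$ and $G_{\rho'}$ have no pole along the hyperplane $\Pi_k=\{\xi_p-\xi_{p'}=k\}$, and they agree on it.
\end{lemma}

\begin{proof}
After the variables are permuted, Theorem \ref{thm:Psi}(b,c) writes $G_\rho$ as a holomorphic function divided by $\Phi(tR(x))$. This gives the first claim.

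The difference $\Delta=G_\rho-G_{\rho'}$ is an eigenfunction of $\mathsf M$, and it is odd under $\xi_p\leftrightarrow\xi_{p'}$. In particular it vanishes on $\Pi_0$. The coefficients $M_p$ and $M_{p'}$ have opposite nonzero residues on $\Pi_0$, and the others are regular there. So the equation gives $T_p\Delta=T_{p'}\Delta$ on $\Pi_0$. Oddness gives $T_p\Delta=-T_{p'}\Delta$ on $\Pi_0$. Thus $\Delta$ vanishes on $\Pi_1$.

For $k\ge1$, all coefficients of $\mathsf M$ are regular and nonzero at a generic point of $\Pi_k$. If $\Delta$ vanishes on $\Pi_{k-1}$ and $\Pi_k$, the equation on $\Pi_k$ reduces to $M_pT_p\Delta=0$, so $\Delta$ vanishes on $\Pi_{k+1}$. Negative $k$ follow by oddness.
\end{proof}

\subsection{Weight one D5 branes}

\begin{proposition}\label{prop:connection}
For every word $\sigma$,
\begin{equation}\label{eq:connection}
\sum_\rho S_{\rho\sigma}\ \phi_t\big(\wt N_\rho^--R(x)\big)\,V_\rho=\phi_\tau(L_\sigma)\,\Psi(x,s^\sigma).
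\end{equation}
\end{proposition}

\begin{proof}
Let $F=\sum_\rho S_{\rho\sigma}\,\phi_t(\wt N_\rho^-)V_\rho$. We must show that $F=\phi_\tau(L_\sigma)H(x,s^\sigma)$. By uniqueness, it is enough to prove that $F$ solves \eqref{eq:mac} with $s=s^\sigma$, and that it is holomorphic at $v=0$ with value $\phi_\tau(L_\sigma)$.

\textbf{Step 1: the equation.} The function $\phi_t(w)/\theta(w)=1/\Phi(tw+w^{-1})$ is invariant under $w\mapsto\hbar/w$. Hence
\begin{equation}\label{eq:F}
F=\sum_\rho\frac{\Stab(\sigma)|_\rho}{\theta(P_\rho)}\,\phi_t(P_\rho)V_\rho=\sum_\rho\frac{\Stab(\sigma)|_\rho\,V_\rho}{\Phi(tP_\rho+P_\rho^\vee)} .
\end{equation}
With $E=\prod_p(\tau^{1-p}s_p^\sigma)^{\xi_p}$, this says
\[
EF=\sum_\rho\Gamma_\rho G_\rho,\qquad \Gamma_\rho=E\,\frac{\Stab(\sigma)|_\rho}{\theta(P_\rho)}\prod_p\beta_{\rho(p)}^{-\xi_p}.
\]
By Lemma \ref{lem:stab}(c), each $\Gamma_\rho$ is invariant under all $T_p$. So $F$ solves \eqref{eq:mac} by Proposition \ref{prop:mac}.

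\textbf{Step 2: the poles.} We claim that $\Phi(tR(x))F$ is holomorphic on $(\C^\times)^\ell$. Away from $\cH$, the only denominators in \eqref{eq:F} that can vanish are the $\Phi(tx_p/x_{p'})$ with $\rho(p)<\rho(p')$. If $p<p'$, this is a factor of $\Phi(tR(x))$. If $p>p'$, it divides $\theta(\hbar x_{p'}/x_p)$, and it cancels by Lemma \ref{lem:stab}(b).

Along $\Pi_k$, the coefficient $\Gamma_\rho$ is regular if $\rho(p)=\rho(p')$, and it has at most a simple pole otherwise. In the latter case, pair $\rho$ with $\rho'=\rho\circ(p\,p')$. The exchange of $x_p$ and $x_{p'}$ takes $\theta(P_\rho)$ to $\theta(P_{\rho'})$. By Lemma \ref{lem:stab}(a), $\Gamma_\rho$ and $\Gamma_{\rho'}$ therefore have opposite residues on $\Pi_0$. By periodicity, the same is true on every $\Pi_k$. Lemma \ref{lem:resonance} now shows that $\Gamma_\rho G_\rho+\Gamma_{\rho'}G_{\rho'}$ has no pole along $\Pi_k$. This proves the claim.

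\textbf{Step 3: the origin.} Choose $\varrho>0$ so that, when all $|v_p|=\varrho$, no $|x_p/x_{p'}|$ or $|tx_p/x_{p'}|$ with $p\ne p'$ lies in $|q|^{\Z}$. Consider the tori $|v_p|=\varrho|q|^{h_p}$, for integers $h_p\ge0$.

On their union, the functions $\Phi(tR(x))$ and $\phi_t(\wt N_\rho^-)$ are bounded, and they tend to $1$ as all $h_p\to\infty$. By Lemma \ref{lem:series}, $V_\rho$ is bounded and tends to $\phi_\tau(L_\rho)$. The shift $v_p\mapsto qv_p$ is $T_1\cdots T_p$. Since $z$ is small, Lemma \ref{lem:stab}(c,d) shows that $S_{\rho\sigma}$ is bounded, and that it tends to $0$ for $\rho\ne\sigma$.

So $\Phi(tR(x))F$ is bounded on these tori and tends to $\phi_\tau(L_\sigma)$. By Cauchy's estimate, its Laurent series in $v$ contains no negative powers, and its constant term is $\phi_\tau(L_\sigma)$.
\end{proof}

\subsection{Arbitrary bow varieties}

\begin{theorem}\label{thm:main}
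For every fixed point $f$ of $X$, both sides of \eqref{eq:main} are equal to
\[
\phi_t(L^!)\ \phi_\tau(L_f)\ \Psi(x^\circ,s^f).
\]
\end{theorem}

\begin{proof}
Take $\sigma=f$ in \eqref{eq:connection}, and set $x=x^\circ$ with $a$ generic. The point $x^\circ$ is not on $\cH$, so every $V_\rho$ is regular there. The weights of $\wt N_\rho^-$ that do not involve $a$ are negative powers of $t$, so every $S_{\rho f}$ is regular there too. By \eqref{eq:flagweights},
\[
\wt N^-_\rho-R(x)=\sum_{\substack{p<p'\\\rho(p)>\rho(p')}}\hbar\frac{x_p}{x_{p'}}-\sum_{\substack{p<p'\\\rho(p)\ge\rho(p')}}\frac{x_p}{x_{p'}} .
\]
At $x^\circ$, the function $\phi_t$ is finite and nonzero on each of these weights except $t^{-1}$, where it has a pole. That weight occurs only in the second sum, and only when $p'=p+1$ lies in the same block as $p$. Hence the term of $\rho$ vanishes unless $\rho$ increases strictly on every block, that is, unless $\rho$ is a fixed point $g$ of $X$. By Lemma \ref{lem:tangent} and Propositions \ref{prop:stab} and \ref{prop:vertex}, what remains is
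\[
\sum_g\MS^X_{gf}\ \phi_t(N_g^--L^!)\ \MV_g^X(Q^{-1})=\phi_\tau(L_f)\,\Psi(x^\circ,s^f).
\]
This evaluates the right side of \eqref{eq:main}.

For the left side, apply Theorem \ref{thm:Psi}(c) to the weakly increasing word $\omega$, with $(x,\zeta,t)$ replaced by $(\overline{s^f},\zeta^!,\tau)$. The vector $s^\omega$ becomes $\overline{x^\circ}$, and $L_\omega$ becomes $L^!$. By Lemma \ref{lem:tangent} and Proposition \ref{prop:vertex}, for small $u$ we obtain
\[
\phi_\tau\big(\kappa N^+_{f^!}-L_f\big)\ \kappa\,\MV^{X^!}_{f^!}(Q^!)=\phi_t(L^!)\,\Psi\big(\overline{s^f},\overline{x^\circ}\,|\,\tau\big).
\]
By Theorem \ref{thm:Psi}(a), the last factor is $\Psi(x^\circ,s^f)$.
\end{proof}

\appendix
\section{Mirror symmetry for $T^*\mathbb P^1$}\label{app}

Let $r=c=(1,1)$, and put $u=a_1/a_2$ and $w=\zeta_1/\zeta_2=(qQ)^{-1}$. Theorem \ref{thm:Psi}(a) reads
\[
\Psi(a,\zeta)=\frac{\Phi(tu)}{\Phi(qu)}\,{}_2\phi_1(\tau,\tau w;qw;tu)=\frac{\Phi(\tau w)}{\Phi(qw)}\,{}_2\phi_1(t,tu;qu;\tau w).
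\]
This is Heine's transformation, and it is equivalent to \eqref{eq:main} for the word $f=(1,2)$.

For $f=(2,1)$ we have $s^f=(\zeta_2,\zeta_1)$, $L_f=w/\tau$ and $L^!=u$. Lemma \ref{lem:stab}(a,c) determines the off-diagonal entry of the stable envelope, and Theorem \ref{thm:main} becomes
\begin{align*}
\frac{\Phi(tw)}{\Phi(w)}\,{}_2\phi_1(\tau,\tau/w;q/w;tu)
&=\frac{\theta(\hbar)\,\theta(u/w)}{\theta(u)\,\theta(1/w)}\,\frac{\Phi(qu)}{\Phi(tu)}\,{}_2\phi_1(t,tu;qu;\tau w)\\
&\qquad+\frac{\Phi(\tau u)}{\Phi(u)}\,{}_2\phi_1(t,t/u;q/u;\tau w).
\end{align*}
This agrees with the identity obtained in \cite[Appendix A]{BD} from Watson's connection formula.

\end{document}
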